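# Gabor orthonormal bases and strictly convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fuglede–Gabor problem asks whether a set whose indicator function generates a Gabor orthonormal basis along a lattice must tile by translations and be spectral. We solve it for strictly convex bodies. If $K\subset\mathbb R^d$, $d\ge2$, is strictly convex, then no lattice in $\mathbb R^{2d}$ gives such a basis. No smoothness, curvature or symmetry is assumed, and there is no restriction on the dimension or on the arithmetic of the lattice.

## 1. Introduction

**1.1.** For $z=(t,\lambda)\in\mathbb R^d\times\mathbb R^d$ let
$$\pi(z)f(x)=e^{2\pi i\lambda\cdot x}f(x-t).$$
The *Gabor system* with window $g$ along a set $\Lambda\subset\mathbb R^{2d}$ is $G(g,\Lambda)=\{\pi(z)g\}_{z\in\Lambda}$.

Let $K$ be a set of finite positive measure, and let $g=|K|^{-1/2}\mathbf 1_K$. If $K$ tiles by translations along $T$, and if the exponentials with frequencies in $S$ form an orthogonal basis of $L^2(K)$, then $G(g,T\times S)$ is an orthonormal basis of $L^2(\mathbb R^d)$. Liu and Wang [LW03] studied the converse for product sets. Lai and Mayeli [LM19] posed it for arbitrary lattices, under the name *Fuglede–Gabor problem*:

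*Suppose that $G(g,\Lambda)$ is an orthonormal basis for some lattice $\Lambda\subset\mathbb R^{2d}$. Must $K$ tile by translations and be spectral?*

They gave a positive answer for several classes of lattices.

**1.2.** A convex body is spectral if and only if it tiles, and it is then a polytope [LM22]. One therefore expects that no other convex body generates a Gabor orthonormal basis.

Iosevich and Mayeli [IM18] proved this for centrally symmetric bodies with a smooth boundary of nowhere vanishing Gaussian curvature, in dimensions $d\not\equiv1\pmod 4$. Chung and Lai [CL18] proved it for non-symmetric convex polytopes. Both results allow arbitrary sets $\Lambda$, and both use precise asymptotics of the Fourier transform of $K\cap(K+t)$.

Such asymptotics are not available for a general convex body. In the sense of Baire category, most convex bodies are strictly convex and have zero curvature almost everywhere [Zam80].

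**1.3.** A convex body is *strictly convex* if its boundary contains no line segment. Our result is the following:

**Theorem 1.1.** *Let $K$ be a strictly convex body in $\mathbb R^d$, $d\ge2$, and let $g=|K|^{-1/2}\mathbf 1_K$. There is no lattice $\Lambda\subset\mathbb R^{2d}$ for which $G(g,\Lambda)$ is an orthonormal basis of $L^2(\mathbb R^d)$.*

This settles the Fuglede–Gabor problem for strictly convex bodies. It does not settle it for all convex bodies, and it says nothing about sets $\Lambda$ which are not lattices (see Section 9).

**1.4.** The main case is when the time shifts of $\Lambda$ are dense in $\mathbb R^d$. The inner product $\langle g,\pi(z)g\rangle$ then has contributions from $\partial K$, from $\partial K+t$, and from the edge where these two surfaces meet. For a rough body we have no useful pointwise bound on the edge contribution.

We control it in mean square instead. Completeness of the basis implies that a small piece of $\partial K$ contributes little to the edge term. A lemma on convex functions implies that, for most $z$, only boundedly many pieces contribute at all. Hence the other two contributions must cancel each other, and we show that this is incompatible with the group structure of $\Lambda$.

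**1.5.** Section 2 contains background, and in Section 3 we reduce to the case of dense time shifts. Sections 4–6 develop the tools. The cancellation is proved in Section 7, and Theorem 1.1 is deduced in Section 8.

## 2. Preliminaries

### 2.1. Notation

We write $e(s)=e^{2\pi is}$, $\tau_yf(x)=f(x-y)$, and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$. Norms without a subscript are taken in $L^2(\mathbb R^d)$ or $\ell^2(\Lambda)$. A lattice is a discrete subgroup of full rank.

For $\psi\in C_c^\infty(\mathbb R^d)$ and $R>0$, let $\psi_R$ be the Fourier multiplier with symbol $\psi(\xi/R)$. Thus
$$\psi_Rf=\int\check\psi(u)\,\tau_{u/R}f\,du,$$
where $\check\psi$ is the inverse Fourier transform of $\psi$. If $\chi$ is bounded and Lipschitz, this formula gives
$$\|\chi\,\psi_Rf-\psi_R(\chi f)\|=O(\|f\|/R).\tag{2.1}$$
We denote $\mathcal D=C_c^\infty(\mathbb R^d\setminus\{0\})$.

### 2.2. Strictly convex bodies

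Throughout, $K\subset\mathbb R^d$ is a strictly convex body and $d\ge2$. A dilation maps lattices to lattices, so we assume that $|K|=1$ and put $g=\mathbf 1_K$.

Let $\sigma$ be the surface measure on $\partial K$, and let $n(x)$ be the outward unit normal, defined $\sigma$-a.e. For $\zeta\neq0$ the function $x\mapsto x\cdot\zeta$ attains its maximum $h(\zeta)$ on $K$ at a unique point $p(\zeta)$. The map $p$ is continuous and homogeneous of degree zero, and $\nabla h=p$ on $\mathbb R^d\setminus\{0\}$.

**Lemma 2.1.** *If $v\ne0$, then $\sigma(\partial K\cap(\partial K+v))=0$.*

*Proof.* Two rectifiable hypersurfaces have the same tangent hyperplane at almost every common point. At such a point $x$ we have $n(x-v)=\pm n(x)$. The plus sign is excluded by strict convexity. With the minus sign, a hyperplane separates $K$ from $K+v$, and $x$ is their only common point. ∎

The absence of such overlaps is also the obstruction used by Ortega-Cerdà [OC26] for Riesz bases of exponentials.

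### 2.3. Gabor bases along lattices

From now on we suppose, towards a contradiction, that $G(g,\Lambda)$ is an orthonormal basis and that $\Lambda$ is a lattice.

By Parseval's equality, $\sum_{z\in\Lambda}|\langle g,\pi(z-w)g\rangle|^2=1$ for every $w\in\mathbb R^{2d}$. Integrating over a fundamental domain shows that $\Lambda$ has covolume one.

The *adjoint lattice* $\Lambda^\circ$ consists of the points $(v,\eta)$ such that $\eta\cdot t-v\cdot\lambda\in\mathbb Z$ for all $(t,\lambda)\in\Lambda$. The Wexler–Raz relations (see [FK98] for general lattices) state that a window generating a tight frame along $\Lambda$ satisfies
$$\langle g,\pi(w)g\rangle=0,\qquad w\in\Lambda^\circ\setminus\{0\}.\tag{2.2}$$

For $f,a\in L^2(\mathbb R^d)$ we define a sequence on $\Lambda$ by
$$[f,a](z)=\langle f,\pi(z)a\rangle .$$
Notice that $|[f,a](z)|=|[a,f](-z)|$.

For every $w\in\mathbb R^{2d}$ the system $G(\pi(w)g,\Lambda)$ is again an orthonormal basis. We say that $a$ has *mass at most $L$* if $a=\int\pi(w)g\,d\kappa(w)$ for a complex measure $\kappa$ of total variation at most $L$. In this case Minkowski's inequality gives
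$$\|[f,a]\|=\|[a,f]\|\le L\|f\|,\qquad f\in L^2(\mathbb R^d).\tag{2.3}$$
If $\chi,\psi\in C_c^\infty(\mathbb R^d)$, then the masses of $\psi_Rg$ and $\chi\,\psi_Rg$ are bounded independently of $R$.

## 3. The time shifts are dense

**Lemma 3.1.** *The set $T=\{t:(t,\lambda)\in\Lambda\text{ for some }\lambda\}$ is dense in $\mathbb R^d$.*

*Proof.* If not, there is $\xi\neq0$ with $\xi\cdot T\subset\mathbb Z$, that is, $(0,\xi)\in\Lambda^\circ$. Let $T^\circ$ be the set of time shifts of $\Lambda^\circ$. We consider two cases.

Suppose first that $T^\circ$ is discrete. Then $\Gamma=\{\eta:(0,\eta)\in\Lambda^\circ\}$ has rank $d$, so it is a lattice. By (2.2), $\hat g$ vanishes on $\Gamma\setminus\{0\}$. Hence $\sum_{l\in\Gamma^*}g(x-l)$ is constant a.e., where $\Gamma^*$ is the dual lattice. By Lemma 2.1 there is a point of $\partial K$ which lies on no $\partial K+l$ with $l\in\Gamma^*\setminus\{0\}$. Near this point all the terms are constant except $g$ itself, a contradiction.

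Suppose now that $T^\circ$ is not discrete. Its closure then contains a line through the origin, and this line meets $\partial(K-K)$ at a point $v_0$. By strict convexity, $K\cap(K+v_0)$ is a single point. We may approximate $v_0$ by points $v\in T^\circ\cap\operatorname{int}(K-K)$. Hence there is $(v,\eta)\in\Lambda^\circ$, $v\neq0$, such that $L=K\cap(K+v)$ has non-empty interior and diameter less than $1/|\xi|$. By (2.2),
$$\int_Le(-\eta\cdot x)\,e(-k\,\xi\cdot x)\,dx=0,\qquad k\in\mathbb Z.$$
The image of the measure $\mathbf 1_L(x)e(-\eta\cdot x)\,dx$ under $x\mapsto\xi\cdot x$ is supported on an interval of length less than one. It must therefore vanish. So $e(-\eta\cdot x)$ has integral zero over every cap $L\cap\{\xi\cdot x>s\}$. This is impossible, since $L$ is strictly convex and thus has caps of positive volume and arbitrarily small diameter. ∎

## 4. The boundary at high frequencies

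**4.1.** Define a measure $\mu$ on $\partial K\times(\mathbb R^d\setminus\{0\})$ by
$$\int F\,d\mu=\frac1{4\pi^2}\int_{\partial K}\int_{\mathbb R}F(x,r\,n(x))\,\frac{dr}{r^2}\,d\sigma(x).$$
On the part of $\mu$ where $r>0$ we have $x=p(\zeta)$, and on the part where $r<0$ we have $x=p(-\zeta)$. Let $\mu_+$ and $\mu_-$ be the $\zeta$-marginals of these two parts. On the space of pairs $(t,\zeta)$ we put
$$\nu_+=dt\times\mu_+,\qquad\nu=dt\times(\mu_++\mu_-).$$

The next lemma is a version of the mean square asymptotics of Agmon and Hörmander [AH76].

**Lemma 4.1.** *Let $\psi\in\mathcal D$, and let $\chi$ be a smooth function which is bounded together with its derivatives. Then*
$$\lim_{R\to\infty}R\|\chi\,\psi_Rg\|^2=\lim_{R\to\infty}R\|\psi_R(\chi g)\|^2=\int|\chi(x)|^2|\psi(\zeta)|^2\,d\mu.$$
*Moreover, $R\|\psi_R(\chi g)\|^2\le C_\psi\|\chi\|_{C^1}^2$, and*
$$\int_{|\xi|>s}|\hat g(\xi)|^2d\xi\le C/s,\qquad s>0.\tag{4.1}$$

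*Proof.* Let $f=\chi g$. Then $\langle\tau_yf,f\rangle=\int_{K\cap(K+y)}\chi(x-y)\overline{\chi(x)}\,dx$. This differs from $\|f\|^2$ by at most $C\|\chi\|_{C^1}^2|y|$. For fixed $u$ we have
$$R\big(\langle\tau_{u/R}f,f\rangle-\|f\|^2\big)\to-\tfrac12\int_{\partial K}|\chi|^2\,|u\cdot n|\,d\sigma+\ell(u),$$
where $\ell$ is linear.

Let $k$ be the inverse Fourier transform of $|\psi|^2$. Its moments of order zero and one vanish, and
$$\|\psi_Rf\|^2=\int k(u)\langle\tau_{u/R}f,f\rangle\,du.$$
This gives the uniform bound. The second limit follows by dominated convergence and the identity
$$|s|=\frac1{2\pi^2}\int_{\mathbb R}(1-\cos2\pi rs)\,\frac{dr}{r^2}.$$
The first limit then follows from (2.1). Finally, (4.1) is obtained by averaging the estimate $\|\tau_yg-g\|^2\le C|y|$ over $|y|\le1/s$. ∎

**4.2.** For a smooth function $\chi(x,t)$ let
$$I_\chi(t,\lambda)=\int_K\chi(x,t)\,e(-\lambda\cdot x)\,dx.$$

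**Lemma 4.2.** *For every continuous function $\Phi$ with compact support in $\mathbb R^d\times(\mathbb R^d\setminus\{0\})$,*
$$\lim_{R\to\infty}R\sum_{(t,\lambda)\in\Lambda}\Phi(t,\lambda/R)\,|I_\chi(t,\lambda)|^2=\iint\Phi(t,\zeta)\,|\chi(x,t)|^2\,d\mu(x,\zeta)\,dt.$$

*Proof.* By positivity and approximation it suffices to take $\Phi=|a(t)|^2|\psi(\zeta)|^2$, with $a\in C_c^\infty$ and $\psi\in\mathcal D$. We absorb $a$ into $\chi$, and we may assume that $\chi$ has compact support.

Let $f_t=\psi_R(\chi(\cdot,t)g)$. By Poisson's formula the sum equals
$$\sum_{(t,\lambda)\in\Lambda}|\hat f_t(\lambda)|^2=\sum_{(\xi,v)\in\Lambda^*}\int\langle\tau_vf_t,f_t\rangle\,e(-\xi\cdot t)\,dt,\tag{4.2}$$
where $\Lambda^*$ is the dual lattice. By Lemma 4.1, the term $(\xi,v)=(0,0)$ gives the required limit.

By Lemma 3.1, every other point of $\Lambda^*$ has $v\neq0$. Fix such a $v$. By Lemma 2.1 there is a smooth function $0\le\beta\le1$ of compact support, equal to $1$ on $\partial K+v$, with $\int\beta^2d\sigma$ as small as we like. Lemma 4.1 and (2.1) show that $\|(1-\beta)\tau_vf_t\|=o(R^{-1/2})$, and that $R\|\beta f_t\|^2$ has a small limit. Hence $R\langle\tau_vf_t,f_t\rangle\to0$.

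It remains to justify passing to the limit term by term. The derivatives of $f_t$ with respect to $t$ have the same form as $f_t$, so their norms are $O(R^{-1/2})$. For $|v|>2\operatorname{diam}K$, their inner products with each other's translates by $v$ are $O((R|v|)^{-M})$ for every $M$. After integration by parts in $t$, each term of (4.2) is therefore $O(R^{-1}(1+|\xi|+|v|)^{-M})$, uniformly in $R\ge1$. ∎

**4.3.** Let $c$ be a sequence on $\Lambda$ which may depend on $R$. For a set $E$ of pairs $(t,\zeta)$ define the seminorm
$$\|c\|_E=\limsup_{R\to\infty}\Big(R\sum_{(t,\lambda)\in\Lambda,\ (t,\lambda/R)\in E}|c(t,\lambda)|^2\Big)^{1/2}.$$
Let $E$ be a compact subset of $\{\zeta\ne0\}$. Lemma 4.2 has two consequences. First,
$$\|I_\chi\|_E^2\le\nu(E)\,\sup|\chi|^2.\tag{4.3}$$
Second, suppose that $c(t,\zeta)$ is continuous near $E$, and that $\chi(x,t)=c(t,\zeta)\chi'(x,t)$ whenever $(t,\zeta)$ is near $E$ and $x=p(\pm\zeta)$. Then polarization gives
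$$\|I_\chi-c(t,\lambda/R)\,I_{\chi'}\|_E=0.\tag{4.4}$$

## 5. Interaction between pieces of the boundary

In this section and the following ones, $C$ denotes constants that depend only on $K$.

**5.1.** For $\psi\in\mathcal D$, let $\rho(\psi)$ be the larger of the diameters of the sets $p(\operatorname{supp}\psi)$ and $p(-\operatorname{supp}\psi)$. By Lemma 4.1 the function $\psi_Rg$ concentrates on the union of these two sets. The next lemma improves the bound (2.3) when they are small.

**Lemma 5.1.** *Let $\psi\in\mathcal D$, and let $\rho>0$ satisfy $\rho\ge\rho(\psi)$. Let $a_R=\int\tau_yg\,d\kappa_R(y)$, where*
$$\kappa_R(\mathbb R^d)=0,\qquad|\kappa_R|(\mathbb R^d)\le L,\qquad|\kappa_R|\{|y|>\rho\}\to0\quad(R\to\infty).$$
*Then*
$$\limsup_{R\to\infty}R\,\|[\psi_Rg,a_R]\|^2\le CL^2\rho\int|\psi|^2d\mu.$$

*Proof.* Choose smooth functions $0\le\chi_1,\chi_2\le1$, each compactly supported in an open ball of radius $2\rho$, such that $\chi_1+\chi_2=1$ on $p(\pm\operatorname{supp}\psi)$. By Lemma 4.1, $\psi_Rg$ differs from $\psi_R(\chi_1g)+\psi_R(\chi_2g)$ by $o(R^{-1/2})$ in $L^2$. In view of (2.3), it is enough to estimate $[f,a_R]$ for $f=\psi_R(\chi g)$, where $0\le\chi\le1$ is compactly supported in an open ball $B(x_0,2\rho)$.

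Choose a smooth function $0\le\theta\le1$ supported in $\{t:B(x_0,3\rho)\subset K+t\}$, with $\int\theta\ge1-C\rho$. (If this set has no interior, take $\theta=0$.) Define a sequence on $\Lambda$ by
$$u(t,\lambda)=\hat f(\lambda)\quad\text{if }t\in\operatorname{supp}\theta,\qquad u(t,\lambda)=0\quad\text{otherwise}.$$
It has $O(R^d)$ non-zero terms, and they are uniformly bounded.

Outside $B(x_0,2\rho)$ the function $f$ has $L^1$ norm $O(R^{-M})$ for every $M$. If $|y|\le\rho$ and $t\in\operatorname{supp}\theta$, then $K+t+y$ contains this ball. Hence
$$[f,\tau_yg](t,\lambda)=\hat f(\lambda)+O(R^{-M}).$$
Since $G(\tau_yg,\Lambda)$ is an orthonormal basis, we also have $\|[f,\tau_yg]\|=\|f\|$. It follows that, uniformly for $|y|\le\rho$,
$$\|[f,\tau_yg]-u\|^2=\|f\|^2-\|u\|^2+o(1/R)\le\|f\|^2-\sum_{(t,\lambda)\in\Lambda}\theta(t)|\hat f(\lambda)|^2+o(1/R).$$
By Lemmas 4.1 and 4.2, $R$ times the right-hand side tends to
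$$\Big(1-\int\theta\Big)\int|\chi|^2|\psi|^2d\mu\le C\rho\int|\psi|^2d\mu.$$

The same computation shows that $\|u\|=O(R^{-1/2})$. So $\|[f,\tau_yg]-u\|=O(R^{-1/2})$ uniformly for all $y$. Finally, since $\kappa_R(\mathbb R^d)=0$,
$$[f,a_R]=\int\big([f,\tau_yg]-u\big)\,d\overline{\kappa_R}(y),$$
and the lemma follows from Minkowski's inequality. ∎

**5.2.** For $\psi,\psi'\in\mathcal D$ consider the compact set
$$Z(\psi,\psi')=\big\{\big(p(\epsilon\zeta)-p(\epsilon'\zeta'),\ \zeta-\zeta'\big):\ \zeta\in\operatorname{supp}\psi,\ \zeta'\in\operatorname{supp}\psi',\ \epsilon,\epsilon'=\pm1\big\}.$$

**Lemma 5.2.** *If $E$ is at a positive distance from $Z(\psi,\psi')$, then $\|[\psi_Rg,\psi'_Rg]\|_E=0$.*

*Proof.* Let $s>0$ be a lower bound for the distance. By a partition of unity we may assume that $\rho(\psi)$ and $\rho(\psi')$ are less than $s/8$. Put $X=p(\pm\operatorname{supp}\psi)$ and $X'=p(\pm\operatorname{supp}\psi')$.

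The sequence vanishes at $(t,\lambda)$ unless $\lambda/R\in\operatorname{supp}\psi-\operatorname{supp}\psi'$. If this condition holds and $(t,\lambda/R)\in E$, then $\operatorname{dist}(t,X-X')\ge3s/4$.

Choose smooth cutoffs $\chi,\chi'$ which are equal to $1$ on $X,X'$ and are supported in their $s/4$-neighborhoods. Then $[\chi\,\psi_Rg,\chi'\psi'_Rg]$ vanishes at all such points $(t,\lambda)$. By Lemma 4.1 and (2.3), it differs from $[\psi_Rg,\psi'_Rg]$ by $o(R^{-1/2})$ in $\ell^2(\Lambda)$. ∎

## 6. A finiteness lemma for convex functions

The following lemma replaces the assumption of curvature. It is closely related to the cap covering method of Ewald, Larman and Rogers [ELR70], and to its use by Fu, Pokorný and Rataj [FPR17] for differences of convex functions. We include a direct proof of the statement that we need.

**Lemma 6.1.** *Let $f_1,f_2$ be convex functions on $\mathbb R^d$ which are continuously differentiable near a compact set $\Omega$, and let $\epsilon_1,\epsilon_2=\pm1$. Then for almost every $t\in\mathbb R^d$ the equation*
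$$\epsilon_1\nabla f_1(\zeta)+\epsilon_2\nabla f_2(\zeta)=t\tag{6.1}$$
*has only finitely many solutions $\zeta\in\Omega$.*

*Proof.* Let $F=f_1+f_2+\frac12|\zeta|^2$, and let $H$ be its Legendre transform. Then $H$ is finite, superlinear and continuously differentiable, and $\nabla H(q)=\zeta$ if and only if $q$ is a subgradient of $F$ at $\zeta$.

Fix a bounded open set $O\supset\Omega$ on which $f_1,f_2$ are continuously differentiable. The set $Q=\{q:\nabla H(q)\in O\}$ is bounded and open. For $q\in Q$, let $s(q)$ be the left-hand side of (6.1) at $\zeta=\nabla H(q)$.

For $\delta>0$ define the symmetric convex body
$$M(q)=\{v:H(q+v)+H(q-v)-2H(q)\le2\delta\},$$
and put
$$J_\delta(t)=\int_Q\frac{\mathbf 1_{8dM(q)}(t-s(q))}{|M(q)|}\,dq.$$
Then $\int J_\delta(t)\,dt=(8d)^d|Q|$.

Let $\zeta_0\in\Omega$ solve (6.1). The convex function
$$D(q)=H(q)+F(\zeta_0)-q\cdot\zeta_0$$
is non-negative, and vanishes only at $q_0=\nabla F(\zeta_0)$. Hence the convex body $\Sigma=\{D\le\delta\}$ shrinks to $q_0$ as $\delta\to0$. We take $\delta$ so small that $\Sigma\subset Q$. By John's theorem,
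$$c+\mathcal E\subset\Sigma\subset c+d\,\mathcal E$$
for some point $c$ and some ellipsoid $\mathcal E$ centered at the origin. We claim that for $q\in c+\frac12\mathcal E$,
$$\tfrac12\mathcal E\subset M(q)\subset10d\,\mathcal E,\qquad t-s(q)\in4d\,\mathcal E.\tag{6.2}$$

The functions $H$ and $D$ have the same second differences. If $v\in\frac12\mathcal E$, then $q\pm v\in\Sigma$, and so $v\in M(q)$. Conversely, if $v\in M(q)$ then $D(q+v)\le4\delta$. By convexity $q+v\in q_0+4(\Sigma-q_0)$, and hence $v\in10d\,\mathcal E$.

To prove the last assertion in (6.2), let $\zeta=\nabla H(q)$. Then
$$D(q)=F(\zeta_0)-F(\zeta)-\nabla F(\zeta)\cdot(\zeta_0-\zeta).$$
This is the sum of the analogous non-negative expressions for the three summands of $F$. In particular, the tangent plane of $f_1$ at $\zeta$ lies at most $\delta$ below $f_1$ at $\zeta_0$. Add to this plane the tangent planes of the other two summands at $\zeta_0$. We obtain an affine minorant of $F$ which is at least $F(\zeta_0)-\delta$ at $\zeta_0$. Its slope therefore lies in $\Sigma$, that is,
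$$\nabla f_1(\zeta)-\nabla f_1(\zeta_0)\in\Sigma-q_0\subset2d\,\mathcal E.$$
The same holds for $f_2$, and (6.2) follows.

By (6.2), the set $\Sigma$ contributes at least $(20d)^{-d}$ to $J_\delta(t)$. For any finite set of solutions, the corresponding sets $\Sigma$ are disjoint when $\delta$ is small. So the number of solutions is at most
$$(20d)^d\liminf_{j\to\infty}J_{1/j}(t),$$
which is finite a.e. by Fatou's lemma. ∎

## 7. The main estimate

**7.1.** For $0<\delta<1$ let $\varphi=g*\omega_\delta$, where $\omega_\delta$ is a smooth probability density supported in $B(0,\delta)$. Define $A=[g,\varphi]$ and $B=[\varphi,g]$. Explicitly,
$$A(t,\lambda)=\int_K\varphi(x-t)e(-\lambda\cdot x)\,dx,\qquad B(t,\lambda)=e(-\lambda\cdot t)\int_K\varphi(x+t)e(-\lambda\cdot x)\,dx.\tag{7.1}$$
These are the contributions of $\partial K$ and of $\partial K+t$. Let
$$P=\{(t,\zeta):|t|\le\operatorname{diam}K+1,\ 1\le|\zeta|\le2\}.$$

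**Lemma 7.1.** *We have $\|A+B\|_P^2\le C\delta$.*

The proof occupies the rest of this section.

**7.2.** Put $b=g-\varphi$. Since $[g,g](z)=0$ for $z\ne0$, we have
$$A+B=[\varphi,\varphi]-[b,b]\quad\text{on }\Lambda\setminus\{0\}.\tag{7.2}$$
As $\varphi$ is smooth, $\|[\varphi,\varphi]\|_P=0$.

Fix a smooth function $0\le m\le1$ which equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. For a large integer $N$ let
$$\Psi(\zeta)=m(\zeta/N)-m(N\zeta).$$
This function is supported in $\Omega=\{1/N\le|\zeta|\le2N\}$. We decompose $b=b_1+b_2+b_3$, where
$$b_1=m_{R/N}b,\qquad b_2=\Psi_Rb,\qquad b_3=b-m_{NR}b.$$
These functions have mass at most $C$, and so does $\Psi_Rg$.

Since $\|\Psi_R\varphi\|=o(R^{-1/2})$, we may replace $b_2$ by $\Psi_Rg$ in all the estimates below. By (4.1), $\|b_3\|^2\le C/(NR)$. So by (2.3), the terms of $[b,b]$ involving $b_3$ have seminorm at most $CN^{-1/2}$. The term $[b_1,b_1]$ vanishes for $|\lambda|>4R/N$.

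It remains to estimate $[b_2,b_1]$, $[b_1,b_2]$ and $[b_2,b_2]$. For this we use a smooth non-negative partition of unity $\{\psi^j_\alpha\}_{\alpha\in\mathbb Z^d}$, where $\psi^j_\alpha$ is supported in the open cube of side $2/j$ centered at $\alpha/j$. Each point lies in at most $2^d$ of the supports.

**7.3.** We first treat the mixed terms. Take $j=N$ and write
$$[\Psi_Rg,b_1]=\sum_\alpha[(\Psi\psi^N_\alpha)_Rg,b_1].$$
The term with index $\alpha$ vanishes at $(t,\lambda)$ unless $\operatorname{supp}\psi_\alpha^N$ is within distance $2/N$ of $\lambda/R$. Hence at most $C$ terms are non-zero at each point. On $P$, and for $N$ large, only cubes contained in $\{\frac12\le|\zeta|\le3\}$ occur.

Let $\rho_N$ be the largest value of $\rho(\psi^N_\alpha)$ for these cubes. By the uniform continuity of $p$, we have $\rho_N\to0$ as $N\to\infty$.

The function $b_1$ satisfies the hypotheses of Lemma 5.1 with $L=C$ and $\rho=2\delta+\rho_N$. Summing the resulting estimates over $\alpha$, and using $\sum_\alpha(\psi^N_\alpha)^2\le1$, we get
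$$\|[b_2,b_1]\|_P^2\le C(\delta+\rho_N).\tag{7.3}$$
Since $P=-P$, the same bound holds for $[b_1,b_2]$.

**7.4.** For the term $[b_2,b_2]$ we use a bounded overlap argument in the spirit of Fefferman [Fef73]. Keep $N$ fixed, and let $\varepsilon>0$. For each $j$ put
$$Z^j_\alpha=Z(\Psi\psi^j_\alpha,\Psi),$$
and let $n_j(t,\zeta_0)$ be the number of indices $\alpha$ with $(t,\zeta_0)\in Z^j_\alpha$. Then $n_j(t,\zeta_0)$ is at most $2^d$ times the number of points $\zeta\in\Omega\cap(\Omega+\zeta_0)$ which satisfy
$$p(\epsilon\zeta)-p(\epsilon'(\zeta-\zeta_0))=t$$
for some signs $\epsilon,\epsilon'$.

Apply Lemma 6.1 to $f_1(\zeta)=h(\epsilon\zeta)$ and $f_2(\zeta)=h(\epsilon'(\zeta-\zeta_0))$. For each $\zeta_0$ this number is finite for almost every $t$. By Fubini's theorem, $\sup_jn_j<\infty$ holds $\nu$-a.e. Since $\nu(P)<\infty$, we can choose $k$ such that
$$\nu\big(P\cap\{\sup\nolimits_jn_j>k\}\big)<\varepsilon.$$

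Next, $\max_\alpha\rho(\Psi\psi_\alpha^j)\to0$ as $j\to\infty$. Also, $a_R=\Psi_Rg$ satisfies the hypotheses of Lemma 5.1 with $L=C$ and any $\rho>0$. We may therefore fix $j$ so large that
$$k\sum_\alpha\limsup_{R\to\infty}R\,\|[(\Psi\psi^j_\alpha)_Rg,\Psi_Rg]\|^2<\varepsilon.\tag{7.4}$$
The sum has finitely many non-zero terms.

For $s>0$, let $Y$ be the set of points of $P$ which are within distance $s$ of more than $k$ of the sets $Z^j_\alpha$. This set is compact, and it decreases to $P\cap\{n_j>k\}$ as $s\to0$. Fix $s$ such that $\nu(Y)<\varepsilon$.

By Lemma 5.2, the term $[(\Psi\psi^j_\alpha)_Rg,\Psi_Rg]$ has seminorm zero outside the $s$-neighborhood of $Z^j_\alpha$. We may thus replace it by zero there. At each point of $P\setminus Y$ at most $k$ terms then remain. The Cauchy–Schwarz inequality and (7.4) give
$$\|[b_2,b_2]\|^2_{P\setminus Y}\le\varepsilon.\tag{7.5}$$

**7.5.** On $P\setminus Y$ we combine (7.2), (7.3) and (7.5). On $Y$ we use (4.3) and (7.1) instead, which give $\|A+B\|_Y^2\le4\varepsilon$. Altogether,
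$$\|A+B\|_P^2\le C(\delta+\rho_N+N^{-1}+\varepsilon).$$
Letting $\varepsilon\to0$ and then $N\to\infty$ proves Lemma 7.1. ∎

## 8. Proof of Theorem 1.1

**8.1.** Put $w(\zeta)=p(\zeta)-p(-\zeta)$. Choose $\zeta_*\in\operatorname{supp}\mu_+$ with $1<|\zeta_*|<2$, and let $t_*=w(\zeta_*)/2$. At $(t,\zeta)=(t_*,\zeta_*)$, the points
$$p(\zeta)-t\quad\text{and}\quad p(-\zeta)+t\tag{8.1}$$
both equal the midpoint of $p(\zeta_*)$ and $p(-\zeta_*)$. By strict convexity this midpoint is interior to $K$. On the other hand, the points
$$p(-\zeta)-t\quad\text{and}\quad p(\zeta)+t\tag{8.2}$$
lie outside $K$, since $t_*\cdot\zeta_*>0$.

By continuity there are $0<\eta<1$ and a closed ball $U\subset\operatorname{int}P$ centered at $(t_*,\zeta_*)$ with the following property. For $(t,\zeta)$ near $U$, the points (8.1) lie in $K$, the points (8.2) lie outside $K$, and all four are at distance more than $2\eta$ from $\partial K$. The choice of $U$ and $\eta$ does not depend on $\delta$, and $\nu_+(\operatorname{int}U)>0$.

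Let $\delta<\eta$. Then $\varphi=1$ within distance $\eta$ of the points (8.1), and $\varphi=0$ within distance $\eta$ of the points (8.2). In particular, Lemma 4.2 gives
$$\|c(\lambda/R)A\|_U^2\ge\int_{\operatorname{int}U}|c(\zeta)|^2\,d\nu_+\tag{8.3}$$
for every continuous function $c$.

**8.2.** Fix $z_0=(t_0,\lambda_0)\in\Lambda$ with $|t_0|\le\eta$. Applying (4.4) to the two integrals in (7.1), we find that
$$\|A(z+z_0)-\alpha(z)A(z)\|_U=0,\qquad\|B(z+z_0)-\beta(z)B(z)\|_U=0,$$
where, for $z=(t,\lambda)$,
$$\alpha(z)=e(-\lambda_0\cdot p(\lambda)),\qquad\beta(z)=e\big(-\lambda\cdot t_0-\lambda_0\cdot t-\lambda_0\cdot t_0-\lambda_0\cdot p(-\lambda)\big).$$

If $(t,\lambda/R)\in U$ and $R$ is large, then $(t+t_0,(\lambda+\lambda_0)/R)\in P$. So Lemma 7.1 gives
$$\|\alpha A+\beta B\|_U\le C\sqrt\delta,\qquad\|\beta(A+B)\|_U\le C\sqrt\delta.$$
Subtracting, and dividing by $\beta$, we obtain
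$$\|(\gamma_{z_0}-1)A\|_U\le C\sqrt\delta,\tag{8.4}$$
where
$$\gamma_{z_0}(z)=\frac{\alpha(z)}{\beta(z)}=e\big(\lambda\cdot t_0+\lambda_0\cdot t+\lambda_0\cdot t_0-\lambda_0\cdot w(\lambda)\big).$$

**8.3.** The product $\gamma_{z_0}\gamma_{-z_0}$ is the constant $e(2\lambda_0\cdot t_0)$. By (8.4) for $\pm z_0$, together with (8.3),
$$|e(2\lambda_0\cdot t_0)-1|^2\,\nu_+(\operatorname{int}U)\le C\delta.$$
Since $\delta$ is arbitrary,
$$2\lambda_0\cdot t_0\in\mathbb Z\quad\text{whenever }z_0\in\Lambda,\ |t_0|\le\eta.\tag{8.5}$$

By Lemma 3.1, the points of $\Lambda$ with $|t|\le\eta/2$ generate $\Lambda$. Polarizing (8.5) on these points, and then using additivity, we get
$$2(\lambda\cdot t'+\lambda'\cdot t)\in\mathbb Z\quad\text{for all }(t,\lambda),(t',\lambda')\in\Lambda.\tag{8.6}$$

By (8.5) and (8.6), we have $\gamma_{z_0}(z)^2=e(-2\lambda_0\cdot w(\lambda))$ on $\Lambda$. Since $|\gamma^2-1|\le2|\gamma-1|$ for $|\gamma|=1$, it follows from (8.3) and (8.4) that
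$$\int_{\operatorname{int}U}|e(2\lambda_0\cdot w(\zeta))-1|^2\,d\nu_+\le C\delta.$$
Again $\delta$ is arbitrary. Hence $2\lambda_0\cdot w(\zeta)\in\mathbb Z$ for $\nu_+$-almost every $(t,\zeta)\in\operatorname{int}U$.

The frequencies $\lambda_0$ allowed here span $\mathbb R^d$, because the points $z_0$ generate $\Lambda$. So $w$ takes only countably many values on some set of positive $\mu_+$-measure.

**8.4.** Finally, $w(\zeta)$ determines $p(\zeta)$. Indeed, for non-zero $\zeta,\zeta'$ we have
$$p(\zeta')\cdot\zeta\le p(\zeta)\cdot\zeta,\qquad-p(-\zeta')\cdot\zeta\le-p(-\zeta)\cdot\zeta.$$
If $w(\zeta')=w(\zeta)$, then both are equalities, and so $p(\zeta')=p(\zeta)$ by strict convexity.

Thus $p$ takes only countably many values on a set of positive $\mu_+$-measure. By the definition of $\mu_+$, the measure $\sigma$ must then have an atom. This is impossible for $d\ge2$, and Theorem 1.1 is proved. ∎

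## 9. Remarks and open problems

**9.1.** The theorem applies to the Euclidean ball in every dimension $d\ge2$, including the dimensions $d\equiv1\pmod4$ omitted in [IM18]. It also applies to non-symmetric bodies, and to bodies whose curvature vanishes almost everywhere. The result of [IM18], however, is not restricted to lattices.

**Problem 9.1.** Does Theorem 1.1 hold for arbitrary sets $\Lambda\subset\mathbb R^{2d}$?

The group structure was used in Sections 3, 4 and 8. The main obstacle is that Lemma 6.1 holds only for Lebesgue almost every $t$, while the time shifts of a general set $\Lambda$ may be distributed according to a singular measure.

**9.2.** Strict convexity was used, among other places, to ensure that localizing $g$ in frequency also localizes it in space. This fails when the boundary contains segments.

**Problem 9.2.** Let $K$ be an arbitrary convex body whose normalized indicator function generates a Gabor orthonormal basis along a lattice. Must $K$ tile by translations?
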